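\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Set}{Set}
\newcommand{\fint}{\mathbf{\Delta}_{f}}
\newcommand{\nec}{\mathcal{N}ec}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title{Filling horns in deformations of templicial modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D10, 18N60 (Primary), 18M05 (Secondary)}

\begin{document}

\begin{abstract}
Borges Marques, Lowen and Mertens proved that a levelwise flat infinitesimal deformation of a quasi-category in modules is again a quasi-category in modules. We give a short and elementary proof of this theorem, for an arbitrary nilpotent ideal in an arbitrary commutative ring. Horns with coefficients in a module are lifted, one facet at a time, to horns with free coefficients, after which Nakayama's argument provides the fillers.
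\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question in deformation theory in the sense of Gerstenhaber \cite{Ger} is which properties of an algebraic structure pass to its flat deformations. The question is especially relevant for quasi-categories \cite{Joy02}, in which composition is encoded by a property, namely the existence of fillers for inner horns.

A linear version of quasi-categories was introduced by Lowen and Mertens \cite{LM1}. Simplicial sets are replaced by templicial modules, and horn filling is formulated by means of necklaces \cite{Bau} \cite{DS}. The resulting quasi-categories in modules include nerves of dg-categories \cite{LM2} and, over a field, of $A_\infty$-categories \cite{BM}. Their deformations were first studied by Borges Marques, Lowen and Mertens \cite{BLM}.

In this note we give a simpler proof of the main theorem of \cite{BLM}: \emph{a levelwise flat templicial module is a quasi-category in modules as soon as its reduction modulo a nilpotent ideal is one} (Theorem \ref{thmmain}).

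The original proof, which is the only one we know of, has three stages. Horn filling is first shown to be equivalent to the lifting of ``wings'', by arguments taken from \cite{LM2}. Next, a double induction shows that the modules of truncated wings are flat and that their formation commutes with tensor products. Finally, the ideal is reduced to one of square zero, and an $\operatorname{Ext}$ computation shows that horn filling is stable under extensions. These stages rest on Propositions 2.8, 3.5 and 3.9 of \cite{BLM} respectively.

We need none of these three results. Our proof is one induction on the dimension, whose hypothesis says that partial horns with coefficients in \emph{any} module $N$ have fillers. This hypothesis allows us to write every partial horn of the next dimension as a finite sum $\sum h_\alpha\otimes v_\alpha$, with $h_\alpha$ the restriction of an ordinary horn and $v_\alpha\in N$ (Proposition \ref{propkey}). We use this twice. When $N$ is the nilpotent ideal, it lets us fill ordinary horns by Nakayama's argument. For general $N$, it then completes the induction. No module of horns or wings has to be shown flat, and no derived functors appear.

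Several ingredients are borrowed. The use of external tensor products comes from \cite[\S 3.2]{BLM}. So do the order in which we treat the facets $V_i$ and the description of their intersections \cite[Lemma 3.2]{BLM}. Attaching inner faces one at a time is the usual way of handling generalised horns \cite{Joy08}; compare the passage from horns to wings in \cite{LM2}. Lifting an element and then correcting it inside the kernel is the classical method for showing that a surjection of simplicial groups is a Kan fibration, see \cite[Chapter II, \S 3]{Qui}. Beyond the definitions, everything we use is proved below.

\section{Quasi-categories in modules}\label{secqcat}

This section fixes the language. The definitions in \S\ref{partemp} and \S\ref{parqcat} are those of \cite{LM1} and \cite{BLM}. In \S\ref{parfacets} we decompose a horn into facets and define partial horns. Throughout, $R$ is a commutative unital ring and $\otimes=\otimes_R$.

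\subsection{Templicial and necklicial modules}\label{partemp}

Let $\fint$ be the category of ordinals $[p]=\{0,\dots,p\}$ and monotone maps preserving both endpoints, with monoidal product $[p]+[q]=[p+q]$. An \emph{$R$-quiver} on a set $S$ is a family of $R$-modules $Q(a,b)$ indexed by $a,b\in S$. Quivers are multiplied by the rule
$$
(Q\otimes_S Q')(a,b)=\bigoplus_{c\in S}Q(a,c)\otimes Q'(c,b).
$$
A \emph{templicial $R$-module} $(X,S)$ is a colax monoidal functor $X$ from $\fint^{\op}$ to $R$-quivers on $S$ whose counit is invertible. It thus has quivers $X_n$, inner faces $d_i$, degeneracies $s_i$ and comultiplications $\mu_{p,q}:X_{p+q}\to X_p\otimes_S X_q$. It is \emph{levelwise flat} if all the modules $X_n(a,b)$ are flat.

A \emph{necklace} is a pair $(T,p)$ with $T=\{0=t_0<\dots<t_r=p\}\subseteq[p]$. It stands for the bipointed simplicial set $\Delta^{t_1-t_0}\vee\dots\vee\Delta^{t_r-t_{r-1}}$, a string of simplices called \emph{beads}. In the category $\nec$ of necklaces, the morphisms $(T,p)\to(T',q)$ are the maps $f:[p]\to[q]$ of $\fint$ with $T'\subseteq f(T)$. Concatenation of necklaces is denoted by $\vee$.

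A \emph{necklicial $R$-module} is a functor $Y:\nec^{\op}\to\Mod(R)$, written $T\mapsto Y_T$. A templicial module $(X,S)$ gives one such functor $X_\bullet(a,b)$ for all $a,b\in S$, where
$$
X_T=X_{t_1-t_0}\otimes_S\dots\otimes_S X_{t_r-t_{r-1}}
$$
and necklace maps act bead by bead through the structure maps of $X$ \cite[Construction 3.9]{LM1}. By construction we have, naturally in $T$,
\begin{equation}\label{eqwedge}
X_{T\vee\Delta^r}(a,b)\cong\bigoplus_{c\in S}X_T(a,c)\otimes X_r(c,b).
\end{equation}

\subsection{The weak Kan property}\label{parqcat}

We identify a necklace with the functor $\nec^{\op}\to\Set$ it represents. If $U:\nec^{\op}\to\Set$ is a functor and $Y$ is a necklicial module, a \emph{map} $U\to Y$ will mean a natural transformation of set-valued functors. Such maps form an $R$-module. By the Yoneda lemma, a map from a necklace $T$ to $Y$ is an element of $Y_T$. Maps defined on subfunctors glue to a map on their union precisely when they agree on pairwise intersections.

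For $0<j<n$, we write $\Lambda^n_j\subseteq\Delta^n$ for the subfunctor of those necklace maps $T\to\Delta^n$ which land in the usual simplicial $j$th horn.

\begin{Def}\label{defwK}
An \emph{$n$-horn} in a necklicial module $Y$ is a map $\Lambda^n_j\to Y$ with $0<j<n$. A \emph{filler} of a map $U\to Y$, for $U\subseteq\Delta^n$, is an extension to $\Delta^n$. The necklicial module $Y$ is \emph{weak Kan} if all its horns have fillers. A templicial module $(X,S)$ is a \emph{quasi-category in $R$-modules} if every $X_\bullet(a,b)$ is weak Kan.
\end{Def}

In \cite[Definition 2.4]{BLM}, the condition is phrased with the free necklicial modules on $\Lambda^n_j$ and $\Delta^n$. The two formulations agree by the free-forgetful adjunction.

\subsection{Facets and partial horns}\label{parfacets}

The \emph{facets} of $\Delta^n$ are the following subfunctors, for $0<i<n$:
\begin{align*}
V_i=V^n_i&=\{f:(T,p)\to\Delta^n\mid i\in f(T)\}\ \cong\ \Delta^i\vee\Delta^{n-i},\\
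D_i=D^n_i&=\{f:(T,p)\to\Delta^n\mid i\notin f([p])\}\ \cong\ \Delta^{n-1}.
\end{align*}
The second isomorphism is induced by the coface map $\delta_i$. In $X_\bullet(a,b)$, restriction to $V_i$ is $\mu_{i,n-i}$ and restriction to $D_i$ is $d_i$. Note that $V_i\cap D_i=\emptyset$, and that $\bigcap_{i\in C}V_i$ is the necklace $(C\cup\{0,n\},n)$.

\begin{Lem}[{\cite[Proposition 5.1]{LM1}}]\label{lemhorn}
The subfunctor $\Lambda^n_j$ is the union of all facets of $\Delta^n$ other than $D_j$.
\end{Lem}

\begin{proof}
Consider $f:T\to\Delta^n$. If $f$ belongs to some $V_i$, it lands in the union of the two outer faces, and hence in the horn. Otherwise $f(T)=\{0,n\}$, so the image of one bead contains $0$ and $n$, and all other beads are collapsed to these vertices. Then $f$ lands in the horn if and only if this bead misses an inner vertex $i\neq j$, that is, if and only if $f$ belongs to $D_i$ for some $i\neq j$.
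\end{proof}

\begin{Def}
An \emph{admissible list} for $\Lambda^n_j$ consists of $V_1,\dots,V_{n-1}$ in this order, followed by the $D_i$ with $i\neq j$ in any order. A \emph{partial $n$-horn} in $Y$ is a map $U\to Y$, where $U$ is the union of an initial segment of an admissible list for some $\Lambda^n_j$.
\end{Def}

By Lemma \ref{lemhorn}, every horn is a partial horn.

\begin{Ex}
The admissible list for $\Lambda^3_2$ is $V_1,V_2,D_1$. A map $\Lambda^3_2\to X_\bullet(a,b)$ consists of $x\in(X_1\otimes_S X_2)(a,b)$, $x'\in(X_2\otimes_S X_1)(a,b)$ and $x''\in X_2(a,b)$ with
$$
(\id\otimes\mu_{1,1})(x)=(\mu_{1,1}\otimes\id)(x'),\qquad (d_1\otimes\id)(x')=\mu_{1,1}(x'').
$$
Given $x$, finding $x'$ means filling a $2$-horn with coefficients in $X_1$. Given $x'$, finding $x''$ means filling an ordinary $2$-horn. Lemma \ref{lemfacet} is the general form of this observation.
\end{Ex}

\section{Partial horns with coefficients}\label{seccoeff}

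We now show that fillers in dimensions below $n$ allow us to build $n$-horns one facet at a time (\S\ref{parextend}), and hence to lift them to free coefficients (\S\ref{parlift}).

Fix a templicial $R$-module $(X,S)$. For a necklicial module $Y$ and an $R$-module $N$, put $(Y\otimes N)_T=Y_T\otimes N$. For $n\geq2$, consider the following property of $X$.
\begin{itemize}
\item[$(P_n)$] For all $a,b\in S$ and all $R$-modules $N$, every partial $n$-horn in $X_\bullet(a,b)\otimes N$ has a filler.
\end{itemize}

\subsection{Extending over a facet}\label{parextend}

\begin{Lem}\label{lemfacet}
Suppose $X$ satisfies $(P_m)$ for $2\leq m<n$. Let $A$ be a facet in an admissible list for $\Lambda^n_j$, and let $U$ be the union of its predecessors. Then for all $a,b\in S$ and all $R$-modules $N$, every map $A\cap U\to X_\bullet(a,b)\otimes N$ extends to $A$.
\end{Lem}

\begin{proof}
First let $A=D_i$, so that $n\geq3$. The predecessors of $A$ are all the $V_l$ and at most $n-3$ of the $D_l$. We have $A\cap V_i=\emptyset$, and under $A\cong\Delta^{n-1}$ we have
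$$
A\cap V^n_{\delta_i(l)}=V^{n-1}_l,\qquad A\cap D^n_{\delta_i(l)}=D^{n-1}_l\qquad(0<l<n-1).
$$
So $A\cap U$ is the union of all the $V^{n-1}_l$ and at most $n-3$ of the $n-2$ facets $D^{n-1}_l$. The given map is therefore a partial $(n-1)$-horn, and $(P_{n-1})$ applies.

Now let $A=V_i=\Delta^i\vee\Delta^{n-i}$. If $i=1$, then $U=\emptyset$ and the zero map is an extension. If $i\geq2$, then $A\cap U$ is the union of the necklaces $A\cap V^n_l=V^i_l\vee\Delta^{n-i}$ for $0<l<i$. Their pairwise intersections are the necklaces $(V^i_l\cap V^i_{l'})\vee\Delta^{n-i}$. By gluing and the Yoneda lemma, the given map is the same as a partial $i$-horn, with domain $V^i_1\cup\dots\cup V^i_{i-1}$, in the necklicial module
$$
T\longmapsto X_{T\vee\Delta^{n-i}}(a,b)\otimes N\ \overset{\eqref{eqwedge}}{\cong}\ \bigoplus_{c\in S}X_T(a,c)\otimes\bigl(X_{n-i}(c,b)\otimes N\bigr).
$$
An extension to $A$ is the same as a filler of this partial horn. As it is determined by finitely many elements, the partial horn has only finitely many nonzero components in the direct sum. Fill each of them by $(P_i)$, with coefficients $X_{n-i}(c,b)\otimes N$, and add the fillers.
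\end{proof}

\subsection{Lifting to free coefficients}\label{parlift}

Suppose $X$ is levelwise flat and put $Y=X_\bullet(a,b)$. Each $Y_T$ is a direct sum of tensor products of flat modules, so the functor $N\mapsto Y\otimes N$ is exact. For a map $h:U\to Y$ and $v\in N$, we denote the map $u\mapsto h(u)\otimes v$ by $h\otimes v:U\to Y\otimes N$.

\begin{Prop}\label{propkey}
Suppose $X$ is levelwise flat and satisfies $(P_m)$ for $2\leq m<n$. Let $Y=X_\bullet(a,b)$, let $N$ be an $R$-module, and let $U$ be the union of an initial segment of an admissible list for $\Lambda^n_j$. Then every map $y:U\to Y\otimes N$ is a finite sum
$$
y=\sum_\alpha h_\alpha|_U\otimes v_\alpha
$$
for certain horns $h_\alpha:\Lambda^n_j\to Y$ and elements $v_\alpha\in N$.
\end{Prop}

\begin{proof}
Write $N=F/K$ with $F$ free. By flatness we have an exact sequence
$$
0\lra Y\otimes K\lra Y\otimes F\overset{\pi}{\lra}Y\otimes N\lra0.
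$$
We construct a horn $g:\Lambda^n_j\to Y\otimes F$ with $\pi g|_U=y$ by running through the list. Suppose $g$ has been defined on the union $U'$ of the predecessors of a facet $A$, and put $B=A\cap U'$.

If $A$ belongs to the initial segment, then $\pi g=y$ on $U'$ by the previous steps. Since $A$ is a necklace, we can lift $y|_A$ to a map $z:A\to Y\otimes F$. The difference $g|_B-z|_B$ is killed by $\pi$, so it is a map $B\to Y\otimes K$. By Lemma \ref{lemfacet}, it extends to a map $w:A\to Y\otimes K$. Now $z+w$ lifts $y|_A$ and agrees with $g$ on $B$, so we may put $g|_A=z+w$.

If $A$ comes after the initial segment, we take for $g|_A$ any extension of $g|_B$. One exists, again by Lemma \ref{lemfacet}.

Finally, let $(e_\alpha)$ be a basis of $F$. Since $\Lambda^n_j$ is a finite union of necklaces, $g$ is a finite sum $\sum h_\alpha\otimes e_\alpha$ with $h_\alpha:\Lambda^n_j\to Y$. Take $v_\alpha$ to be the image of $e_\alpha$ in $N$.
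\end{proof}

\section{Filling horns in a deformation}\label{secdef}

After fixing the setting in \S\ref{parsetup}, we deduce \cite[Theorem 4.8]{BLM} from Proposition \ref{propkey} in \S\ref{parmain}.

\subsection{Reduction modulo a nilpotent ideal}\label{parsetup}

Let $R\to k$ be a surjective homomorphism of commutative rings with nilpotent kernel $I$. The functor $k\otimes_R-$ is strong monoidal and preserves direct sums. Applying it levelwise to a templicial $R$-module $(\bar X,S)$ therefore gives a templicial $k$-module $X=k\otimes_R\bar X$, with
\begin{equation}\label{eqbase}
X_\bullet(a,b)\cong\bar X_\bullet(a,b)\otimes k\qquad(a,b\in S).
\end{equation}
When $\bar X$ is levelwise flat, it is called an \emph{$R$-deformation} of $X$.

\subsection{The deformation theorem}\label{parmain}

\begin{Thm}\label{thmmain}
If $\bar X$ is a levelwise flat templicial $R$-module whose reduction $X=k\otimes_R\bar X$ is a quasi-category in $k$-modules, then $\bar X$ satisfies $(P_n)$ for all $n\geq2$. In particular, $\bar X$ is a quasi-category in $R$-modules.
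\end{Thm}

\begin{proof}
Let $n\geq2$ and assume that $\bar X$ satisfies $(P_m)$ for $2\leq m<n$, which is no condition when $n=2$. Fix $a,b\in S$ and $0<j<n$, and put $Y=\bar X_\bullet(a,b)$. Let $H$ be the $R$-module of horns $\Lambda^n_j\to Y$, and let $H_0\subseteq H$ be the submodule of those which have a filler.

Take $h\in H$. By \eqref{eqbase} and the hypothesis on $X$, the image of $h$ in $Y\otimes k$ has a filler. Lift this filler to a map $z:\Delta^n\to Y$. Then $h-z|_{\Lambda^n_j}$ takes values in the kernel of $Y\to Y\otimes k$, which is $Y\otimes I$ by flatness. Proposition \ref{propkey} with $N=I$ and $U=\Lambda^n_j$ gives
$$
h=z|_{\Lambda^n_j}+\sum_\alpha r_\alpha h_\alpha\qquad\text{with }r_\alpha\in I,\ h_\alpha\in H.
$$
Thus $H=H_0+IH$. Iterating, we get $H=H_0+I^sH$ for all $s\geq1$. Since $I$ is nilpotent, $H=H_0$.

Now let $N$ be any $R$-module, and let $y:U\to Y\otimes N$ be a partial horn coming from an admissible list for $\Lambda^n_j$. Write $y=\sum h_\alpha|_U\otimes v_\alpha$ as in Proposition \ref{propkey}. We have just seen that each $h_\alpha$ has a filler $z_\alpha$, and then $\sum z_\alpha\otimes v_\alpha$ is a filler of $y$. This proves $(P_n)$. The last assertion follows by taking $N=R$.
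\end{proof}

\begin{Rem}
For $I=0$, Theorem \ref{thmmain} shows that $X_\bullet(a,b)\otimes_k N$ is weak Kan for every levelwise flat quasi-category $X$ in $k$-modules and every $k$-module $N$. This is \cite[Theorem 3.6]{BLM}, the main technical input of the original proof. Here it comes out of the same induction as the deformation theorem.
\end{Rem}

\end{document}
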